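# Monotonicity of hyperbolic projections for all non-elliptic maps, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christodoulou and Zarvalis considered an orbit of a hyperbolic self-map of the disc and a curve landing at the Denjoy–Wolff point with a definite non-tangential slope. They proved that the projections of the orbit onto the curve eventually move strictly away from any base point. We remove the assumption of a definite slope and find the exact multiplier needed for each interval of slopes. We then prove the same conclusion for every non-elliptic map and a class of curves that includes all transversal $C^1$ arcs and some tangential ones, again with sharp constants. In particular, the orthogonal speed of every parabolic map is eventually strictly increasing, which answers a question of those authors.

## 1. Introduction

We work in the half-plane $\mathbb H=\{\operatorname{Re}z>0\}$, with the hyperbolic distance given by
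$$2\sinh d(z,w)=\frac{|z-w|}{\sqrt{\operatorname{Re}z\,\operatorname{Re}w}}.\tag{1}$$
The Cayley map $\zeta\mapsto(\tau+\zeta)/(\tau-\zeta)$ translates all statements to the unit disc.

Throughout, $f:\mathbb H\to\mathbb H$ is holomorphic with Denjoy–Wolff point $\infty$ and multiplier $\lambda=\lim_{x\to+\infty}f(x)/x\ge1$. We write $z_n=x_n+iy_n=f^n(z_0)$. The map is *hyperbolic* if $\lambda>1$ and *parabolic* if $\lambda=1$. A parabolic map has *zero step* if $d(z_n,z_{n+1})\to0$, and *positive step* otherwise. This does not depend on $z_0$.

A *curve* is a continuous map $\gamma$ from a closed half-line into $\mathbb H$ with $\gamma(t)\to\infty$ as $t\to+\infty$. Its *slope* is the cluster set of $\arg\gamma(t)$. A *projection* of $z$ is a point of $\gamma$ at minimal hyperbolic distance from $z$. We write $P_n$ for a projection of $z_n$.

Call the pair $(f,\gamma)$ **monotone** if $d(w,P_n)$ is eventually strictly increasing for all $z_0,w\in\mathbb H$ and all choices of the $P_n$.

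### Known results

**Theorem** (Christodoulou–Zarvalis [CZ, Theorem 1.1]). *If $f$ is hyperbolic and the slope of $\gamma$ is a single point of $(-\pi/2,\pi/2)$, then $(f,\gamma)$ is monotone.*

When $w=z_0$ and $\gamma$ is the geodesic ray from $z_0$, the sequence $d(w,P_n)$ is the discrete form of Bracci's *orthogonal speed* [B]. Betsakos and Karamanlis [BK] proved that the orthogonal speed of a non-elliptic continuous semigroup is strictly increasing. For parabolic maps of positive step, it is shown to be eventually strictly increasing in [CZ, §6].

To my knowledge these are the best previous results. The following questions are left open in [CZ, §6].

1. What happens when the slope of $\gamma$ is not a single point?
2. Is the orthogonal speed of a parabolic map of zero step eventually increasing?
3. For curves with a definite slope, does non-strict monotonicity hold for parabolic maps, or for hyperbolic semigroups?

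### New results

For $-\pi/2<\alpha\le\beta<\pi/2$, put $R=(1+\sin\beta)/\cos\beta$ and define $\ell\ge1$ by $\ell+\ell^{-1}=2(R\cos\alpha-\sin\alpha)$. Set
$$\Lambda^-(\alpha,\beta)=\begin{cases}\ell^2,&2R\tan\alpha\ge-1,\\ 2R\ell/\cos\alpha,&2R\tan\alpha<-1,\end{cases}$$
$$\Lambda(\alpha,\beta)=\max\{\Lambda^-(\alpha,\beta),\Lambda^-(-\beta,-\alpha)\}.$$

**Theorem A.**

(a) *If $f$ is hyperbolic, the slope of $\gamma$ is contained in $[\alpha,\beta]$, and $\lambda\ge\Lambda(\alpha,\beta)$, then $(f,\gamma)$ is monotone.*

(b) *If $1<\lambda<\Lambda(\alpha,\beta)$, there is a curve $\gamma$ with slope $[\alpha,\beta]$ such that $(z\mapsto\lambda z,\gamma)$ is not monotone.*

Since $\Lambda(\theta,\theta)=1$, the theorem of [CZ] is the case $\alpha=\beta$. Theorem A answers Question 1 for non-tangential curves.

Our main result covers parabolic maps as well. For distinct $P,Q\in\mathbb H$, let
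$$\kappa(P,Q)=\frac{\text{Euclidean distance from $0$ to the straight line }PQ}{\sqrt{\operatorname{Re}P\,\operatorname{Re}Q}},$$
and let
$$\kappa(\gamma)=\lim_{T\to\infty}\ \sup\{\kappa(P,Q):P,Q\in\gamma([T,\infty)),\ P\ne Q\}.$$
Put $\kappa_f=1/3$ if $f$ is parabolic of zero step, and $\kappa_f=1$ otherwise.

**Theorem B.**

(a) *Suppose $\kappa(\gamma)<\kappa_f$, and fix $z_0,w$. For all large $n$, either $P_{n+1}=P_n$ or $d(w,P_{n+1})>d(w,P_n)$. If moreover $\gamma'(t)$ exists and is non-zero for all large $t$, then $(f,\gamma)$ is monotone.*

(b) *In particular, $(f,\gamma)$ is monotone for **every** $f$ whenever $\gamma$ is $C^1$, $\gamma'\ne0$, and $\arg\gamma'(t)$ has a limit in $(-\pi/2,\pi/2)$.*

(c) *The constants $1$ and $1/3$ are sharp. For $A>1$, the tangential curve $\gamma_A(\xi)=\xi+i\xi^A$, $\xi\ge1$, has $\kappa(\gamma_A)=1-1/A$. Thus $(f,\gamma_A)$ is monotone for every $f$ if $A<3/2$. There is a parabolic map of zero step such that, for every $A>3/2$ and all $z_0,w$, the projections onto $\gamma_A$ satisfy $d(w,P_{n+1})<d(w,P_n)$ infinitely often.*

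In the disc, (b) covers every regular arc that is $C^1$ up to its endpoint $\tau$ and meets the circle transversally there. Geodesics are such arcs, so the answer to Question 2 is yes, with strict monotonicity. The next theorem answers Question 3.

**Theorem C.** *Let $f$ be parabolic and let $\gamma$ have slope $\{\theta\}$, with $|\theta|<\pi/2$. If $\theta$ is not a cluster value of $\arg z_n$, then $d(w,P_n)$ is eventually non-decreasing for every $w$. This always applies when $f$ has positive step.*

*Without the condition on $\theta$, the conclusion can fail for $f(z)=z+1+i$. It can also fail for the hyperbolic semigroup $z\mapsto e^tz$.*

Theorems B and C rest on the following property of orbits.

**Theorem D.** *Fix $f$, $z_0$ and $0<k<\kappa_f$. There is $N$ such that*
$$|z_{n+1}-ic|>|z_n-ic|\qquad\text{whenever } n\ge N,\ c\in\mathbb R,\ |c|\le k|z_n-ic|.$$

Take $c=0$. Since $x_n$ is non-decreasing, $|z_n+1|$ is eventually strictly increasing. The Cayley map turns this into the following statement.

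**Corollary.** *Let $F$ be a holomorphic self-map of the disc without fixed points, with Denjoy–Wolff point $\tau$. Then $|F^n(\zeta)-\tau|$ is eventually strictly decreasing for every $\zeta$.*

The difficult case of Theorem D is zero step, where $\arg z_n$ can oscillate over all of $[-\pi/2,\pi/2]$ (see [CCR]). We show that $\operatorname{Im}\int d\zeta/(f(\zeta)-\zeta)$ is bounded along every orbit (§3). We then compare tangents and chords of the level curves of this function (§4).

Primitives of this kind are familiar as approximate Fatou coordinates near an analytic fixed point; see [PZ] for a refinement due to Buff. Here no boundary regularity is assumed. A different comparison of orbits with flows, using semigroups on a subdomain, is developed in [BR, CZ2].

## 2. Preliminaries

Put $p(z)=f(z)-z$ and $p_n=p(z_n)=z_{n+1}-z_n$. Besides the Schwarz–Pick lemma and Koebe's one-quarter theorem, we use the following classical facts.

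* **Julia's lemma.** We have $\operatorname{Re}p\ge0$. Also, $p$ has no zeros, since $f$ has no fixed point.
* **Wolff–Valiron** [A, Theorem 4.3.4]. If $f$ is hyperbolic, then $\arg z_n$ converges to some $\phi\in(-\pi/2,\pi/2)$, and hence $z_{n+1}/z_n\to\lambda$.
* **Pommerenke** [P, Theorem 1] (see also [CCR, §2]). If $f$ is parabolic, then $z_{n+1}/z_n\to1$ and $p_n/x_n\to ib$ for some real $b$. Moreover, $b=0$ exactly when $f$ has zero step.
* **Herglotz representation.** A holomorphic function on $\mathbb H$ with non-negative real part has the form
$$a\zeta+ib+\int_{\mathbb R}\Big(\frac1{\zeta-is}-\frac{is}{1+s^2}\Big)d\nu(s),\tag{2}$$
where $a\ge0$, $b\in\mathbb R$, and $\nu$ is a positive measure with $\int(1+s^2)^{-1}d\nu<\infty$.

If $f$ is parabolic of positive step, then $\arg p_n$ tends to $\pi/2$ or to $-\pi/2$. Since $z_n=z_0+\sum_{j<n}p_j\to\infty$, the sequence $\arg z_n$ has the same limit. If $f$ is hyperbolic, then $p_n/z_n\to\lambda-1>0$. Therefore
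$$\kappa_f=1\quad\Longrightarrow\quad\arg p_n-\arg z_n\to0.\tag{3}$$

The following is a version of [CZ, Lemma 4.2].

**Lemma 1.** *If $\operatorname{Re}\gamma$ is unbounded, then $P_n\to\infty$.*

*Proof.* Given a compact initial piece $K$ of $\gamma$, choose $Q$ on $\gamma$ with $\operatorname{Re}Q>\max_K\operatorname{Re}$. Uniformly for $P\in K\cup\{Q\}$, we have $|z_n-P|^2/\operatorname{Re}P\sim|z_n|^2/\operatorname{Re}P$. By (1), $Q$ is eventually closer to $z_n$ than every point of $K$. ∎

## 3. An almost conserved quantity

Let $h$ be a primitive of $1/p$ on $\mathbb H$, and let $V=\operatorname{Im}h$.

**Proposition 2.** *For every $f$ and $z_0$, the sequence $V(z_n)$ is bounded. If $f$ is parabolic of zero step, then also $x_n\to\infty$.*

The second assertion is well known, but it comes out of the same computation.

*Proof.* Define
$$\varepsilon_n=\frac{|p_n|}{\sqrt{x_nx_{n+1}}},\qquad \theta_n=\arg p_n\in[-\tfrac\pi2,\tfrac\pi2],\qquad \delta_n=\frac{\operatorname{Re}p_n}{x_n},\qquad \sigma_n=\frac{p_{n+1}}{p_n}-1 .$$
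By (1) and the Schwarz–Pick lemma, $\varepsilon_n$ is non-increasing. Hence the numbers
$$\eta_n=\varepsilon_n-\varepsilon_{n+1}\ge0$$
are summable. We will show that $V(z_{n+1})-V(z_n)$ is a telescoping term plus $O(\eta_n)$. Implied constants depend only on $f$ and $z_0$.

Since $x_{n+1}=(1+\delta_n)x_n$, we have
$$\varepsilon_n\cos\theta_n=\delta_n/\sqrt{1+\delta_n}.\tag{4}$$
So $\delta_n$ is bounded, $\delta_n=O(\varepsilon_n)$, and $|p_n|=O(\varepsilon_nx_n)$.

*Step 1: the decrease of the step.* Represent $p$ as in (2). For $0\le t\le1$, put $K_t=K_t(s)=(z_n+tp_n-is)^{-1}$. Then
$$\delta_n=a+\int|K_0|^2d\nu,\qquad\delta_{n+1}=a+\int|K_1|^2d\nu,\qquad\sigma_n=a-\int K_0K_1\,d\nu .$$
By Cauchy–Schwarz,
$$|\sigma_n|^2\le\delta_n\delta_{n+1}.\tag{5}$$
We will use the identity
$$\overline{K_0}+K_t=(2x_n+tp_n)\overline{K_0}K_t.\tag{6}$$
Set
$$D_n=\delta_n+\delta_{n+1}-2\operatorname{Re}\sigma_n=\int|\overline{K_0}+K_1|^2d\nu\ \ge\ 4x_n^2\int|K_0K_1|^2d\nu .$$
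By (5),
$$\frac{2\eta_n}{\varepsilon_n}\ge1-\frac{\varepsilon_{n+1}^2}{\varepsilon_n^2}=1-\frac{|1+\sigma_n|^2}{(1+\delta_n)(1+\delta_{n+1})}\ge\frac{D_n}{(1+\delta_n)(1+\delta_{n+1})}.$$
Consequently
$$\varepsilon_nD_n=O(\eta_n),\qquad x_n|p_n|\int|K_0K_1|^2d\nu=O(\eta_n).\tag{7}$$

*Step 2: the function $p$ on the segment $[z_n,z_{n+1}]$.* Write $\delta=\delta_n$, and put
$$T=-\int|K_0|^2K_1\,d\nu,\qquad \omega=\sigma_n-\delta=-\int K_0(\overline{K_0}+K_1)\,d\nu=(2x_n+p_n)T.$$
Cauchy–Schwarz and (7) give
$$|p_nT|^2\le|\omega|^2\le\delta D_n=O(\eta_n).\tag{8}$$
Since $\operatorname{Re}T=-x_{n+1}\int|K_0K_1|^2d\nu$, (7) also gives $|p_n|\operatorname{Re}T=O(\eta_n)$. Hence
$$\operatorname{Im}\omega=(2+\delta)x_n\operatorname{Im}T+O(\eta_n),\qquad \operatorname{Im}(p_nT)=\delta x_n\operatorname{Im}T+O(\eta_n),$$
and so
$$\operatorname{Im}(p_nT)=\frac{\delta}{2+\delta}\operatorname{Im}\omega+O(\eta_n).\tag{9}$$

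From (2) and $K_t-K_1=(1-t)p_nK_1K_t$, we obtain
$$\frac{p(z_n+tp_n)}{p_n}=1+t\Big(a-\int K_0K_t\,d\nu\Big)=1+t\sigma_n-t(1-t)p_n\int K_0K_1K_t\,d\nu .$$
We have $|K_t/K_1|\le1+|p_n|/x_n=O(1)$. So (6) and (7) give
$$p_n\int K_0K_1K_t\,d\nu-p_nT=p_n(2x_n+tp_n)\int|K_0|^2K_1K_t\,d\nu=O(\eta_n).$$
Thus, uniformly in $t$,
$$\frac{p(z_n+tp_n)}{p_n}=1+t\delta+g(t),\qquad g(t)=t\omega-t(1-t)p_nT+O(\eta_n).$$
By (8) and (9),
$$|g(t)|^2=O(\eta_n),\qquad\operatorname{Im}g(t)=\frac{t(2+t\delta)}{2+\delta}\operatorname{Im}\omega+O(\eta_n).$$

*Step 3: telescoping.* Since $\eta_n\to0$, for large $n$ we may expand:
$$V(z_{n+1})-V(z_n)=\operatorname{Im}\int_0^1\frac{dt}{1+t\delta+g(t)}=-\frac{\operatorname{Im}\omega}{2+\delta}\int_0^1\frac{t(2+t\delta)}{(1+t\delta)^2}\,dt+O(\eta_n).$$
The last integrand is the derivative of $t^2/(1+t\delta)$, so the integral equals $1/(1+\delta)$.

On the other hand, $p_{n+1}/p_n=1+\delta+\omega$ and $|\theta_{n+1}-\theta_n|\le\pi$. By (8), for large $n$,
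$$\theta_{n+1}-\theta_n=\frac{\operatorname{Im}\omega}{1+\delta}+O(\eta_n),\qquad(\theta_{n+1}-\theta_n)^2=O(\eta_n).$$
Therefore
$$V(z_{n+1})-V(z_n)=-\frac{\theta_{n+1}-\theta_n}{2+\delta_n}+O(\eta_n).\tag{10}$$

Define the smooth functions
$$\chi(u)=\frac12\Big(1-\frac u{\sqrt{4+u^2}}\Big),\qquad\Phi(\varepsilon,\theta)=\int_0^\theta\chi(\varepsilon\cos v)\,dv .$$
By (4), $\chi(\varepsilon_n\cos\theta_n)=1/(2+\delta_n)$. Taylor's formula on $[0,\varepsilon_0]\times[-\pi/2,\pi/2]$ gives
$$\Phi(\varepsilon_{n+1},\theta_{n+1})-\Phi(\varepsilon_n,\theta_n)=\frac{\theta_{n+1}-\theta_n}{2+\delta_n}+O(\eta_n).$$
Adding this to (10), we see that $V(z_n)+\Phi(\varepsilon_n,\theta_n)$ converges. Since $|\Phi(\varepsilon_n,\theta_n)|\le\pi/2$, the sequence $V(z_n)$ is bounded.

Finally, suppose that the non-decreasing sequence $x_n$ is bounded. Then $\sum\delta_n<\infty$, so $\sum|\sigma_n|<\infty$ by (5). Hence $p_n=p_0\prod_{j<n}(1+\sigma_j)$ has a non-zero limit, and $\varepsilon_n\not\to0$. This is impossible if $f$ has zero step. ∎

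## 4. Proof of Theorem D

With $\operatorname{arccot}$ taking values in $(0,\pi)$, define
$$M(t)=(1+t^2)\operatorname{arccot}t-t,\qquad\text{so that}\qquad M(\cot v)=\frac{v-\sin v\cos v}{\sin^2v}\quad(0<v<\pi).$$
We have $M(t)>\max(0,-t)$ and $M'(t)=2(t\operatorname{arccot}t-1)<0$. Moreover,
$$M(t)\Big(t+\tfrac12\sqrt{1+t^2}\Big)<1\quad(t\in\mathbb R),\qquad\lim_{t\to+\infty}tM(t)=\tfrac23 .\tag{11}$$
Indeed, with $t=\cot v$, the inequality reads $2(\sin v-v\cos v)-(v-\sin v\cos v)>0$. The left side vanishes at $0$ and has derivative $2\sin v\,(v-\sin v)>0$ on $(0,\pi)$. The limit follows from $M(\cot v)\sim2v/3$ as $v\to0$.

**Lemma 3.** *Let $H$ be holomorphic on $\mathbb H$ with $\operatorname{Re}H'>0$. Let $z=x+iy$ and $z_*=x_*+iy_*$ satisfy $0<x_*<x$ and $\operatorname{Im}H(z)=\operatorname{Im}H(z_*)$. Put $t=(y-y_*)/(x-x_*)$. Then*
$$-M(t)\le-\frac{\operatorname{Im}H'(z)}{\operatorname{Re}H'(z)}\le M(-t).$$

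*Proof.* The upper bound follows from the lower bound applied to $\overline{H(\bar\zeta)}$. For the lower bound, fix $z$ and $z_*$. We show that
$$\mathcal L=M(t)\operatorname{Re}H'(z)-\operatorname{Im}H'(z)+\frac{\operatorname{Im}(H(z)-H(z_*))}{x-x_*}\ge0$$
for *every* $H$ with $\operatorname{Re}H'\ge0$. This expression is real-linear in $H'$. By (2) and Fubini's theorem, it suffices to check three cases.

If $H'$ is an imaginary constant, then $\mathcal L=0$. If $H'(\zeta)=\zeta$, then $\mathcal L=xM(t)+x_*t>0$.

Now let $H'(\zeta)=1/(\zeta-is)$. Write
$$z-is=x(1+iu),\quad z_*-is=x_*(1+iu_*),\quad r=x_*/x,\quad\psi=\arctan u_*-\arctan u .$$
Then $u=(1-r)t+ru_*$, and
$$x(1+u^2)\mathcal L=M(t)+u-\frac{(1+u^2)\psi}{1-r}.$$
If $\psi=0$, then $u=t$ and the right side is positive. Otherwise $0<|\psi|<\pi$ and $\cot\psi=(1+uu_*)/(u_*-u)$. The numbers
$$u-t=\frac{r(u_*-u)}{1-r},\qquad\cot\psi-u=\frac{1+u^2}{u_*-u}$$
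both have the sign of $\psi$, so $u$ lies between $t$ and $\cot\psi$. Also,
$$\frac{1+u^2}{1-r}=1+tu+(u-t)\cot\psi .$$
So we must show that $F(u)\ge-M(t)$, where
$$F(v)=v-\psi\big(1+tv+(v-t)\cot\psi\big).$$
Since $F$ is affine, it is enough to check the two values
$$F(t)=t-\psi(1+t^2),\qquad F(\cot\psi)=\cot\psi-\psi(1+\cot^2\psi).$$

* If $\psi>0$, then $\cot\psi>t$, that is, $\psi<\operatorname{arccot}t$. Hence $F(t)>-M(t)$ and $F(\cot\psi)=-M(\cot\psi)>-M(t)$.
* If $\psi<0$, then $F(t)>t>-M(t)$ and $F(\cot\psi)=M(\cot|\psi|)>0$. ∎

*Proof of Theorem D.* We have
$$|z_{n+1}-ic|^2-|z_n-ic|^2=2\operatorname{Re}\big((z_n-ic)\overline{p_n}\big)+|p_n|^2.\tag{12}$$
We show that the first term on the right is positive for all large $n$ and all real $c$ with $|c|\le k|z_n-ic|$.

Suppose $\kappa_f=1$. The angle between $z_n$ and $z_n-ic$ is at most $\arcsin k<\pi/2$, so the claim follows from (3).

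Now suppose that $f$ has zero step and $k<1/3$. Then $p$ is not an imaginary constant, so $\operatorname{Re}p>0$ and $\operatorname{Re}h'>0$. Integrating $h'$ along segments shows that $h$ is injective. By Koebe's theorem, $h(\mathbb H)$ contains the disc with centre $h(z_n)$ and radius $x_n/(4|p_n|)$. These radii tend to infinity, while $V(z_n)$ is bounded by Proposition 2. Hence $V(\mathbb H)=\mathbb R$.

Join a point where $V<\inf_nV(z_n)$ to a point where $V>\sup_nV(z_n)$ by a segment. On this fixed compact segment, choose points $\zeta_n$ with $V(\zeta_n)=V(z_n)$.

Since $x_n\to\infty$, we have $x_n>2\operatorname{Re}\zeta_n$ for large $n$. The line through $\zeta_n$ and $z_n$ then has an equation $y=t_nx+b_n$, where
$$t_n=O(|z_n|/x_n),\qquad b_n=\operatorname{Im}\zeta_n-t_n\operatorname{Re}\zeta_n=o(|z_n|).$$
Every admissible $c$ satisfies $|c|\le\frac k{1-k}|z_n|$, and $\frac k{1-k}<\frac12$. So for all large $n$ and all admissible $c$,
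$$|c-b_n|\le\tfrac12|z_n-ib_n|=\tfrac12x_n\sqrt{1+t_n^2}.$$
That is, $z_n-ic=x_n(1+iv)$ with $|v-t_n|\le\frac12\sqrt{1+t_n^2}$.

Put $m_n=\operatorname{Im}p_n/\operatorname{Re}p_n$. Lemma 3, applied to $h$, gives $-M(t_n)\le m_n\le M(-t_n)$. If $m_n\le0$, then (11) gives
$$m_nv\ge-|m_n|\Big(t_n+\tfrac12\sqrt{1+t_n^2}\Big)>-1 .$$
If $m_n>0$, the same argument applies with $-t_n$ in place of $t_n$. Therefore
$$\operatorname{Re}\big((z_n-ic)\overline{p_n}\big)=x_n\operatorname{Re}p_n\,(1+m_nv)>0.\qquad∎$$

## 5. Proof of Theorem B(a) and (b)

A non-vertical line meets $\mathbb H$ in a ray $\{ic+re^{i\vartheta}:r>0\}$, with $c\in\mathbb R$ and $|\vartheta|<\pi/2$. For $\zeta\in\mathbb H$ and $X=ic+re^{i\vartheta}$,
$$\frac{|\zeta-X|^2}{\operatorname{Re}X}=\frac1{\cos\vartheta}\Big(r+\frac{|\zeta-ic|^2}r\Big)+\text{a term independent of }r.\tag{13}$$

If $\operatorname{Re}P\neq\operatorname{Re}Q$, write $P=ic+r_Pe^{i\vartheta}$, $Q=ic+r_Qe^{i\vartheta}$ and $\rho=\sqrt{r_Pr_Q}$. Then $\kappa(P,Q)=|c|/\rho$. By (1) and (13),
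$$d(\zeta,Q)-d(\zeta,P)\ \text{ has the sign of }\ (r_Q-r_P)(\rho-|\zeta-ic|).\tag{14}$$
If $P\ne Q$ and $\operatorname{Re}P=\operatorname{Re}Q$, then $\kappa(P,Q)=1$.

**Lemma 4.** *Fix $w$ and $0<k<\kappa_f$, and suppose $P_n\to\infty$. For all large $n$, if $P_n\ne P_{n+1}$ and $\kappa(P_n,P_{n+1})\le k$, then $d(w,P_{n+1})>d(w,P_n)$.*

*Proof.* Use the notation above with $P=P_n$ and $Q=P_{n+1}$, so that $|c|\le k\rho$. By the definition of projections,
$$d(z_n,P)\le d(z_n,Q),\qquad d(z_{n+1},Q)\le d(z_{n+1},P).$$
If $r_Q<r_P$, then (14) gives $|z_n-ic|\ge\rho\ge|z_{n+1}-ic|$. In particular $|c|\le k|z_n-ic|$, which contradicts Theorem D for large $n$. So $r_Q>r_P$.

Next, $\rho\ge r_P\ge|P|-k\rho$, so $\rho$ is large when $n$ is large. Thus $|w-ic|\le|w|+k\rho<\rho$, and (14) gives $d(w,Q)>d(w,P)$. ∎

*Proof of (a).* Choose $k$ with $\kappa(\gamma)<k<\kappa_f$, and a tail of $\gamma$ on which $\kappa(P,Q)\le k$ for all distinct $P,Q$.

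We first show that $\operatorname{Re}\gamma$ is unbounded. Suppose its supremum $\mu$ on the tail is finite, and fix $P$ on the tail with $\operatorname{Re}P\ge\frac{1+k}2\mu$. For any other point $Q$ of the tail,
$$\frac{r_Q}{r_P}=\frac{\operatorname{Re}Q}{\operatorname{Re}P}\le\frac2{1+k},\qquad|c|\le k\rho\le\frac{2k}{1+k}r_P,\qquad|P|\ge r_P-|c|\ge\frac{1-k}{1+k}r_P .$$
So $r_P$, $r_Q$ and $c$ are bounded independently of $Q$. Then the tail is bounded, a contradiction.

Lemmas 1 and 4 now give the first assertion of (a).

For the second, suppose that $P_n=P_{n+1}=P$ with $n$ large. The tangent line at $P$ is a limit of chord lines, so its distance from $0$ is at most $k\operatorname{Re}P$. It is therefore not vertical. Writing $P=ic+\rho e^{i\vartheta}$ along this line, we get $|c|\le k\rho$.

For $\zeta=z_n$ and for $\zeta=z_{n+1}$, the function $X\mapsto|\zeta-X|^2/\operatorname{Re}X$ has zero derivative at $P$ in the tangent direction. By (13), $|z_n-ic|=|z_{n+1}-ic|=\rho$. This contradicts Theorem D. ∎

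*Proof of (b).* Let $\theta=\lim\arg\gamma'(t)$. Integration shows that $\arg(\gamma(t_2)-\gamma(t_1))\to\theta$ as $t_1\to\infty$, uniformly for $t_2>t_1$. Since $\gamma(t)\to\infty$, also $\arg\gamma(t)\to\theta$.

So for $P,Q$ far out on $\gamma$, the distance from $0$ to the line $PQ$ is $o(\min(|P|,|Q|))$. On the other hand, $\operatorname{Re}P\sim|P|\cos\theta$ and $\operatorname{Re}Q\sim|Q|\cos\theta$. Thus $\kappa(\gamma)=0$, and (a) applies. ∎

## 6. Proof of Theorem B(c)

### The constant 1

The curve $\gamma(t)=1+it$, $t\ge0$, has $\kappa(\gamma)=1$. Take $z_0=1$ and either $f(z)=2z$, as in [CZ, Example 3.4], or $f(z)=z-i$. By (1), $P_n=1$ for all $n$. So the constant $1$ is sharp both for hyperbolic maps and for parabolic maps of positive step.

### An extremal map of zero step

Put $s_l=(-1)^l(l!)^2$, and define
$$q(z)=\sum_{l\ge1}\frac{l!}{z-is_l},\qquad f(z)=z+\frac1{q(z)} .$$
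The series converges locally uniformly, and $\operatorname{Re}q>0$. Thus $\operatorname{Re}f(z)>\operatorname{Re}z$, and the Denjoy–Wolff point is $\infty$. Since $x\operatorname{Re}q(x)\to\infty$ as $x\to+\infty$, the map is parabolic.

Here $h'=q$, and we may take
$$V(z)=\sum_{l\ge1}l!\,\arg(1+iz/s_l),$$
with principal arguments. This function is strictly increasing in $y$, because $\partial V/\partial y=\operatorname{Re}q$.

**Claim.** *For every $z_0$ and every $t>0$, there is a subsequence along which*
$$\frac{y_n}{x_n}\to t,\qquad m_n=\frac{\operatorname{Im}p_n}{\operatorname{Re}p_n}\to-M(t),\qquad\frac{p_n}{x_n}\to0.\tag{15}$$
*In particular, $f$ has zero step.*

*Proof.* For $y>0$, the terms of $V$ with $s_l<0$ have sum at least $-x\sum1/l!$. The terms with $s_l>0$ are positive, and are at least $l!\,\pi/2$ when $s_l\le y$. So $V\to+\infty$ as $y\to+\infty$ with $x$ bounded. Similarly, $V\to-\infty$ as $y\to-\infty$ with $x$ bounded. Since $V(z_n)$ is bounded and $z_n\to\infty$, it follows that $x_n\to\infty$.

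Let $j\to\infty$ through odd integers, and put $L_j=(j+1)(j!)^2$. Locally uniformly in $\zeta\in\mathbb H$, the terms of $V(L_j\zeta)/j!$ behave as follows.

* The terms with $l<j$ contribute $O(\sum_{l<j}l!/j!)=o(1)$.
* The term $l=j$ is $\arg(1-i(j+1)\zeta)$, which tends to $\arg\zeta-\pi/2$.
* The term $l=j+1$ is $(j+1)\arg(1+i\zeta/(j+1))$, which tends to $\operatorname{Re}\zeta$.
* The terms with $l\ge j+2$ contribute $O(\sum_{l\ge j+2}(j+1)!/l!)=o(1)$.

These functions are harmonic, so their gradients converge too. Hence, locally uniformly,
$$\frac{V(L_j\zeta)}{j!}\to V_\infty(\zeta)=\arg\zeta-\frac\pi2+\operatorname{Re}\zeta,\qquad\frac{L_j\,q(L_j\zeta)}{j!}\to\frac1\zeta+i.\tag{16}$$
The function $V_\infty$ is strictly increasing in $\operatorname{Im}\zeta$ and vanishes at $\zeta_t=(1+it)\operatorname{arccot}t$.

Since $x_n\to\infty$ and $x_{n+1}/x_n\to1$, we can choose $n=n(j)$ with $x_n/L_j\to\operatorname{Re}\zeta_t$. For each $r>0$, the two quantities $V(x_n+iL_j(\operatorname{Im}\zeta_t\pm r))/j!$ have non-zero limits of opposite signs. Meanwhile $V(z_n)/j!\to0$. Monotonicity of $V$ in $y$ therefore gives $z_n/L_j\to\zeta_t$.

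By (16), $j!\,p_n/L_j\to(1/\zeta_t+i)^{-1}$. Hence $p_n/x_n\to0$, and
$$m_n\to\frac{\operatorname{Im}\zeta_t-|\zeta_t|^2}{\operatorname{Re}\zeta_t}=-M(t).\qquad∎$$

### The curves $\gamma_A$

If $\xi_2/\xi_1=e^{2v}>1$, then
$$\kappa(\gamma_A(\xi_1),\gamma_A(\xi_2))\le\frac{\sqrt{\xi_1\xi_2}\,(\xi_2^{A-1}-\xi_1^{A-1})}{\xi_2^A-\xi_1^A}=\frac{\sinh((A-1)v)}{\sinh(Av)}\le1-\frac1A .$$
In the notation of §5, the tangent line at $\gamma_A(\xi)$ has
$$c(\xi)=-(A-1)\xi^A,\qquad\rho(\xi)^2=\xi^2+A^2\xi^{2A}.$$
Since $|c(\xi)|/\rho(\xi)\to1-1/A$, we get $\kappa(\gamma_A)=1-1/A$.

Put $G(\zeta,\xi)=|\zeta-ic(\xi)|^2-\rho(\xi)^2$. Direct computation gives
$$\frac{\partial}{\partial\xi}\frac{|\zeta-\gamma_A(\xi)|^2}{\xi}=-\frac{G(\zeta,\xi)}{\xi^2},$$
$$\frac{G(\zeta,\xi)}{\xi^A}=\frac{|\zeta|^2}{\xi^A}+2(A-1)\operatorname{Im}\zeta-(2A-1)\xi^A-\xi^{2-A}.$$
The last expression decreases strictly to $-\infty$ on $[1,\infty)$. In particular, $d(w,\gamma_A(\xi))$ is strictly increasing for large $\xi$.

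Write $P_n=\gamma_A(\xi_n)$ and $c_n=c(\xi_n)<0$. By Lemma 1, $\xi_n\to\infty$. So $G(z_n,\xi_n)=0$ for large $n$, and $|c_n|/|z_n-ic_n|\to1-1/A$.

Now let $A>A'>3/2$. By (11), we can choose $t>0$ with $A'tM(t)>1$. For large $n$ in the subsequence (15),
$$|c_n|\ge(1-1/A')|z_n-ic_n|\ge(1-1/A')(y_n-c_n),$$
and therefore $y_n-c_n\ge A'y_n$. By (12) and (15),
$$\frac{|z_{n+1}-ic_n|^2-|z_n-ic_n|^2}{2x_n\operatorname{Re}p_n}=1+m_n\frac{y_n-c_n}{x_n}+o(1)\le1-A'tM(t)+o(1)<0 .$$
Thus $G(z_{n+1},\xi_n)<0=G(z_{n+1},\xi_{n+1})$. It follows that $\xi_{n+1}<\xi_n$, and so $d(w,P_{n+1})<d(w,P_n)$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A

Let $S=\{\zeta\in\mathbb H:\alpha\le\arg\zeta\le\beta\}$. For $|\phi|\le\pi/2$, put $g_\phi(\zeta)=|\zeta-e^{i\phi}|^2/\operatorname{Re}\zeta$. With $v=\tan\vartheta$,
$$g_\phi(re^{i\vartheta})=(r+r^{-1})\sqrt{1+v^2}-2v\sin\phi-2\cos\phi.\tag{17}$$
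For $r=1$, this is convex in $v$, and strictly increasing for $\vartheta>\phi$. Define the compact set
$$E_\phi=\big\{\zeta\in S:g_\phi(\zeta)\le\max\{g_\phi(e^{i\alpha}),g_\phi(e^{i\beta})\}\big\}.$$
If $\alpha=\beta$, then $E_\phi=\{e^{i\alpha}\}$. In that case the next lemma is essentially [CZ, Theorem 4.4].

**Lemma 5.** *Let $f$ be of any type, and let the slope of $\gamma$ lie in $[\alpha,\beta]$. Along any subsequence on which $\arg z_n\to\phi\in[-\pi/2,\pi/2]$, the points $P_n/|z_n|$ stay in a compact subset of $\mathbb H$ and accumulate only in $E_\phi$.*

*Proof.* By Lemma 1, $P_n\to\infty$, so $\arg P_n$ accumulates only in $[\alpha,\beta]$. For large $n$, the curve contains a point $|z_n|e^{i\vartheta_n}$, and $\vartheta_n$ also accumulates only in $[\alpha,\beta]$. Since $P_n$ is a projection,
$$g_{\arg z_n}(P_n/|z_n|)\le g_{\arg z_n}(e^{i\vartheta_n}).$$
The right side is bounded, so by (17) the ratio $|P_n|/|z_n|$ is bounded away from $0$ and $\infty$. Now pass to the limit and use convexity in $v$. ∎

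Put $B(\zeta)=|\zeta|^2/\operatorname{Re}\zeta$. By (1),
$$d(w,P)=\tfrac12\log B(P)-\tfrac12\log\operatorname{Re}w+o(1)\qquad(P\to\infty).\tag{18}$$
By (17), the inversion $\zeta\mapsto1/\bar\zeta$ preserves $E_\phi$. Also $B(1/\bar\zeta)=1/\operatorname{Re}\zeta$. Hence
$$\Omega(\phi):=\frac{\max_{E_\phi}B}{\min_{E_\phi}B}=\frac{\max_{E_\phi}\operatorname{Re}}{\min_{E_\phi}\operatorname{Re}} .$$

**Lemma 6.** *Let $\alpha<\beta$. Then $\Omega(\phi)<\Lambda(\alpha,\beta)$ for $|\phi|<\pi/2$, and $\Omega(\phi)\to\Lambda^-(\alpha,\beta)$ as $\phi\downarrow-\pi/2$.*

*Proof.* We have $g_{-\pi/2}(e^{i\beta})=2R$. So $E_{-\pi/2}=\Delta\cap S$, where $\Delta$ is the closed Euclidean disc with centre $R-i$ and radius $R$. This disc is tangent to the ray $\arg\zeta=\beta$ from below. Thus $E_{-\pi/2}$ is the circular segment cut off by the chord $[\ell^{-1}e^{i\alpha},\ell e^{i\alpha}]$.

The leftmost point $-i$ of $\Delta$ is not in $S$. So the minimum of $\operatorname{Re}$ on this segment is $\ell^{-1}\cos\alpha$, attained only at $\ell^{-1}e^{i\alpha}$. The maximum is $2R$ if the rightmost point $2R-i$ lies in $S$, that is, if $2R\tan\alpha\le-1$. Otherwise the maximum is $\ell\cos\alpha$. The two values agree when $2R\tan\alpha=-1$. Therefore $\Omega(-\pi/2)=\Lambda^-(\alpha,\beta)$.

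Let $|\phi|<\pi/2$, and suppose first that $g_\phi(e^{i\beta})\ge g_\phi(e^{i\alpha})$. This holds, in particular, when $\phi\le\alpha$. By (17),
$$g_{-\pi/2}(\zeta)-g_{-\pi/2}(e^{i\beta})=g_\phi(\zeta)-g_\phi(e^{i\beta})+2(1+\sin\phi)(\tan\arg\zeta-\tan\beta).$$
Hence $E_\phi\subset E_{-\pi/2}$ and $\ell^{-1}e^{i\alpha}\notin E_\phi$. By compactness, $\Omega(\phi)<\Lambda^-(\alpha,\beta)$. If instead $g_\phi(e^{i\beta})<g_\phi(e^{i\alpha})$, complex conjugation gives $\Omega(\phi)<\Lambda^-(-\beta,-\alpha)$.

Finally, each point of $S\cap\operatorname{int}\Delta$ belongs to $E_\phi$ when $\phi$ is close enough to $-\pi/2$. Such points are dense in $E_{-\pi/2}$, which gives the stated limit. ∎

*Proof of (a).* We have $\arg z_n\to\phi\in(-\pi/2,\pi/2)$ and $|z_{n+1}|/|z_n|\to\lambda$. Since $B(r\zeta)=rB(\zeta)$ for $r>0$, Lemma 5 and (18) give
$$\liminf_{n\to\infty}\big(d(w,P_{n+1})-d(w,P_n)\big)\ge\frac12\log\frac{\lambda}{\Omega(\phi)} .$$
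If $\alpha<\beta$, the right side is positive by Lemma 6. If $\alpha=\beta$, it is positive because $\Omega(\phi)=1<\lambda$. ∎

*Proof of (b).* Here $\alpha<\beta$. By reflection we may assume that $\lambda<\Lambda^-(\alpha,\beta)$. Choose $\phi\in(-\pi/2,\alpha)$ with $\Omega(\phi)>\lambda$, and let $z_0=e^{i\phi}$.

Let $\Gamma$ be the ray $\arg\zeta=\beta$, and let $U=\{g_\phi\le g_\phi(e^{i\beta})\}$. This is the closed hyperbolic disc about $z_0$ tangent to $\Gamma$, and $E_\phi=U\cap S$.

We construct a set $J\subset S$, consisting of one or two circular arcs that meet both sides of $S$. We also find nearest points $P$ to $z_0$ and $Q$ to $\lambda z_0$ in $\Gamma\cup J$, such that
$$P=Q\quad\text{or}\quad B(Q)<B(P).\tag{19}$$

*Case 1: $E_\phi\cap\lambda E_\phi=\emptyset$.* Let $C=\partial U\cap S$ and $J=C\cup\lambda C$. Then $\Gamma\cup J$ misses the interiors of $U$ and $\lambda U$. So every point of $C$ is nearest to $z_0$, and every point of $\lambda C$ is nearest to $\lambda z_0$.

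The set $E_\phi$ is the convex hull of $C$, and inversion preserves $C$. Hence both extreme values of $B$ on $E_\phi$ are attained on $C$. Let $P$ maximise $B$ on $C$, and let $Q$ minimise $B$ on $\lambda C$. Then $B(Q)/B(P)=\lambda/\Omega(\phi)<1$.

*Case 2: some $re^{i\vartheta}$ lies in $E_\phi\cap\lambda E_\phi$.* By inversion, $(\lambda/r)e^{i\vartheta}\in E_\phi$. By convexity, $\sqrt\lambda\,e^{i\vartheta}\in E_\phi$. Let $J=S\cap\{|\zeta|=\sqrt\lambda\}$.

The arc $J$ meets $U$, and each of its points is equidistant from $z_0$ and $\lambda z_0$. So a point of $J$ nearest to $z_0$ is a nearest point of $\Gamma\cup J$ to both $z_0$ and $\lambda z_0$. Take it as $P=Q$.

In either case, choose an integer $N$ so large that $\lambda^{Nj}J$ misses $U\cup\lambda U$ for every integer $j\ne0$. Let $\gamma$ run along $\Gamma$ from $e^{i\beta}$ to $\infty$, traversing on the way each arc of each $\lambda^{Nj}J$, $j\ge0$, out and back. Its slope is $[\alpha,\beta]$.

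For $n=Nj$, we may take $P_n=\lambda^nP$ and $P_{n+1}=\lambda^nQ$. By (18) and (19), $d(w,P_{n+1})\le d(w,P_n)$ for all large such $n$. ∎

## 8. Proof of Theorem C

By Lemmas 1 and 4, it suffices to show that $\kappa(P_n,P_{n+1})\to0$ along those $n$ for which $P_n\ne P_{n+1}$. Passing to subsequences, we may assume that $\arg z_n\to\phi\in[-\pi/2,\pi/2]$. By hypothesis, $\phi\ne\theta$.

Divide $z_n,z_{n+1},P_n,P_{n+1}$ by $|z_n|$, and call the results $z,z',P,Q$. This changes neither $d$ nor $\kappa$. Since $z_{n+1}/z_n\to1$, we have $z,z'\to e^{i\phi}$. Lemma 5 gives $P,Q\to e^{i\theta}$.

We have $d(z,P)\le d(z,Q)$ and $d(z',P)\ge d(z',Q)$. So some point $u$ of the Euclidean segment $[z,z']$ is hyperbolically equidistant from $P$ and $Q$. The same is true of some $v\in[P,Q]$. Moreover,
$$\operatorname{Im}u-\operatorname{Im}v\to\sin\phi-\sin\theta\ne0 .$$
If $\operatorname{Re}P=\operatorname{Re}Q$, all equidistant points lie on one horizontal line. So $\operatorname{Re}P\ne\operatorname{Re}Q$ for large $n$, and (14) gives $|u-ic|=|v-ic|=\rho$. Hence
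$$2c(\operatorname{Im}u-\operatorname{Im}v)=|u|^2-|v|^2\to0 .$$
Thus $c\to0$, $\rho\to1$, and $\kappa(P,Q)\to0$, as required. When $f$ has positive step, $\arg z_n\to\pm\pi/2$, so the hypothesis on $\theta$ holds automatically.

For the counterexample, let $f(z)=z+1+i$ and $z_n=(n+1)(1+i)$. Let $\gamma$ be the polygonal line with successive vertices
$$z_n-5(2-i),\quad z_n+5(2-i),\qquad n=100,200,300,\dots$$
It is a graph over a real half-line and stays within bounded Euclidean distance of the diagonal. So its slope is $\{\pi/4\}$.

Let $n\to\infty$ through multiples of $100$. Then $P_n=z_n$. Since $d(z_{n+1},P_{n+1})\le d(z_{n+1},z_n)$, formula (1) shows that $P_{n+1}-z_n$ is bounded.

On bounded translates of $z_n$, the denominator in (1) is asymptotic to $n$. The unique point of $\gamma$ nearest to $z_{n+1}$ in the Euclidean metric is $z_n+(2-i)/5$, and the curve is periodic. Hence $P_{n+1}-z_n\to(2-i)/5$.

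For bounded $\xi\in\mathbb C$,
$$\frac{|z_n+\xi-w|^2}{\operatorname{Re}(z_n+\xi)}=2(n+1)-2\operatorname{Re}w-2\operatorname{Im}w+2\operatorname{Im}\xi+O(1/n).$$
Since $\operatorname{Im}((2-i)/5)<0$, we get $d(w,P_{n+1})<d(w,P_n)$ for all large multiples $n$ of $100$.

The trajectory $t\mapsto e^t(1+i)$ passes through the points $z_n$ in order. So the same curve is a counterexample for the hyperbolic semigroup $z\mapsto e^tz$. ∎
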